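\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of weak containment rigidity]{A short proof of weak containment rigidity for distal actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioana and Tucker-Drob showed that a strongly ergodic action of a countable group factors onto every measure distal action that it weakly contains. We give a short proof which starts from the definitions. Weak containment and strong ergodicity yield an ergodic self-joining $\rho$ of the distal action with $\rho(A\times A)\geq\mu(A)^2$ for all $A$. Distality forces $\rho$ to be the diagonal, and the factor map follows.
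\end{abstract}

\maketitle

\section{Introduction}

Weak containment, due to A. Kechris \cite{Ke10}, compares group actions through their finite statistics. Fix a countable group $\Gamma$ and probability measure preserving (p.m.p.) actions $\Gamma\curvearrowright^{\alpha}(X,\mu)$ and $\Gamma\curvearrowright^{\beta}(Y,\nu)$ on standard probability spaces, possibly with atoms. One writes $\alpha\prec\beta$, and calls $\alpha$ {\it weakly contained} in $\beta$, when the following holds: given a finite measurable partition $\mathcal P$ of $X$, a finite set $S\subset\Gamma$ and $\varepsilon>0$, some measurable partition $\{B_P\}_{P\in\mathcal P}$ of $Y$ satisfies
\begin{equation}\label{wc}
|\nu(\gamma B_P\cap B_Q)-\mu(\gamma P\cap Q)|<\varepsilon\qquad(\gamma\in S,\ P,Q\in\mathcal P).
\end{equation}
Two actions are {\it weakly equivalent} when each is weakly contained in the other.

A {\it factor map} from $\beta$ to $\alpha$ is a measure preserving map $\theta:Y\rightarrow X$ which commutes with the actions almost everywhere. When one exists, $\alpha$ is a {\it factor} of $\beta$, and the sets $B_P=\theta^{-1}(P)$ show that $\alpha\prec\beta$. The purpose of this note is to give a simpler proof of the following partial converse.

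\begin{theorem}[A. Ioana and R. Tucker-Drob {\cite[Theorem 1.1]{ITD16}}]\label{main}
Suppose that $\Gamma\curvearrowright^{\alpha}(X,\mu)$ and $\Gamma\curvearrowright^{\beta}(Y,\nu)$ are p.m.p.\ actions of a countable group, with $\alpha$ measure distal (for instance, compact) and $\beta$ strongly ergodic.

Then $\alpha\prec\beta$ implies that $\alpha$ is a factor of $\beta$.
\end{theorem}

We first discuss the earlier proofs and sketch ours; the remaining definitions come afterwards.

The case of finite $X$ is due to M. Ab\'ert and G. Elek \cite{AE12}. For the general case, Ioana and Tucker-Drob begin with almost equivariant measure preserving maps $Y\rightarrow X$ and make them converge one level of the distal tower at a time. Each successor stage uses a compactness lemma for almost equivariant sections of a cocycle, and each limit stage uses a diagonal argument. T. Ibarluc\'ia and T. Tsankov \cite{IT21} later derived the theorem from a result in continuous logic: distal factors of a strongly ergodic action lie in the existential algebraic closure of the empty set. They prove this in two ways, through the module theory of compact extensions and through model-theoretic stability.

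The proof below passes to the limit before looking at the tower. The partitions in \eqref{wc} define maps $\theta_n:Y\rightarrow X$, and along a subsequence we form the measure
$$\rho=\lim_{m\rightarrow\infty}\lim_{n\rightarrow\infty}(\theta_m,\theta_n)_*\nu$$
on $X\times X$. It is ergodic because $\beta$ is strongly ergodic. Since the limits are taken one after the other, $\rho(A\times A)$ is the squared norm of the weak limit of ${\bf 1}_A\circ\theta_n$, and so is at least $\mu(A)^2$. Thus $\rho$-almost every pair of points can be moved together into any set of positive measure. In a distal action this forces the two points to coincide. Hence $\rho$ is the diagonal joining, which says that the weak limits are norm limits, and $\theta_n$ converges to a factor map.

In this way distality enters only through a short induction about one fixed measure (Lemma \ref{distal}), which involves no approximate equivariance and no subsequences. The argument needs no model theory, ultrapowers or relative weak mixing, and it quotes nothing beyond basic measure theory and the weak compactness of balls in Hilbert space.

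Several of the ideas have precedents. Invariance of the distance along the fibers of a compact extension is the mechanism of \cite{ITD16}. The closest argument in spirit is the stability-theoretic one in \cite[Section 6]{IT21}, to which we owe the idea of extracting an ergodic self-joining from strong ergodicity; our iterated limit is an elementary counterpart of the independence used there. Lemma \ref{approx} is a variant of \cite[Proposition 10.1]{Ke10} and \cite[Lemma 8]{AW13}, and the ergodicity argument in Lemma \ref{joining} is a version of \cite[Theorem 4]{AW13}. Lemma \ref{distal} is suggested by W. Parry's separating sieves \cite{Pa68}, and can also be deduced from R. Zimmer's characterization of distality by such sieves \cite[Theorem 8.7]{Zi76}. All three lemmas are proved in full below.

We now give the definitions. The action $\Gamma\curvearrowright(Y,\nu)$ is {\it strongly ergodic} if $\nu(D_k)(1-\nu(D_k))\rightarrow 0$ whenever $D_k\subset Y$ are measurable sets with $\nu(\gamma D_k\triangle D_k)\rightarrow 0$ for each $\gamma\in\Gamma$. A {\it self-joining} of $\Gamma\curvearrowright(X,\mu)$ is a probability measure on $X\times X$ which is invariant under the diagonal action and has both marginals equal to $\mu$.

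Following \cite{Fu77,Zi76}, an ergodic action $\Gamma\curvearrowright(X,\mu)$ is {\it (measure) distal} if there are a countable ordinal $\eta$ and an increasing family of factors $\pi_\zeta:X\rightarrow X_\zeta$, $\zeta\leq\eta$, with the following properties.
\begin{itemize}
\item[(a)] $X_0$ is a point and $\pi_\eta$ is the identity of $X$.
\item[(b)] For $\zeta<\eta$, the extension $X_{\zeta+1}\rightarrow X_\zeta$ is {\it compact}. That is, up to isomorphism it is the projection $X_\zeta\times K/L\rightarrow X_\zeta$, where $L$ is a closed subgroup of a compact group $K$, the space $K/L$ carries its invariant probability measure, and $\gamma(z,u)=(\gamma z,w(\gamma,z)u)$ for a measurable cocycle $w:\Gamma\times X_\zeta\rightarrow K$.
\item[(c)] For limit $\zeta\leq\eta$, the factor $X_\zeta$ is the inverse limit of the factors $X_\xi$, $\xi<\zeta$.
\end{itemize}
The action is {\it compact} if one can take $\eta=1$. As usual, $K$ is taken to be metrizable in (b); it can always be replaced by its image in the unitary group of the separable space $L^2(K/L)$. Averaging over $K$ then provides a compatible $K$-invariant metric on $K/L$.

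With a few more lines, the same proof recovers the following part of \cite[Theorem 1.1]{IT21}.

\begin{corollary}[Ibarluc\'ia and Tsankov]\label{cor}
Every factor map from a strongly ergodic distal action to itself is an isomorphism. Consequently, weakly equivalent strongly ergodic distal actions are isomorphic.
\end{corollary}

\section{Proofs}

We begin with the only step that uses distality.

\begin{lemma}\label{distal}
Let $\rho$ be an ergodic self-joining of a distal action $\Gamma\curvearrowright(X,\mu)$. Suppose that $\rho(A\times A)>0$ for every Borel set $A\subset X$ with $\mu(A)>0$.

Then $x=x'$ for $\rho$-almost every $(x,x')$.
\end{lemma}

{\it Proof.} We show by induction on $\zeta\leq\eta$ that $\pi_\zeta(x)=\pi_\zeta(x')$ for $\rho$-almost every $(x,x')$. Note that $\mu$-null sets can be ignored in either coordinate, since both marginals of $\rho$ equal $\mu$. The case $\zeta=0$ is trivial. The limit case follows from (c), as the countably many maps $\pi_\xi$, $\xi<\zeta$, determine $\pi_\zeta$ on a conull set.

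Assume the assertion for some $\zeta<\eta$. By (b) we can write $\pi_{\zeta+1}=(\pi_\zeta,q)$, where $q:X\rightarrow K/L$ satisfies $q(\gamma x)=w(\gamma,\pi_\zeta(x))q(x)$ almost everywhere. Let $d$ be a compatible $K$-invariant metric on $K/L$. As $\pi_\zeta(x)=\pi_\zeta(x')$ almost surely, each $\gamma$ moves $q(x)$ and $q(x')$ by the same isometry. So the function $d(q(x),q(x'))$ is invariant, and it equals a constant $c$ almost surely. Given $\varepsilon>0$, some ball of radius $\varepsilon$ in $K/L$ has a preimage $A$ under $q$ with $\mu(A)>0$. Then $\rho(A\times A)>0$, whence $c\leq 2\varepsilon$. Thus $c=0$, which is the assertion for $\zeta+1$.
\hfill$\blacksquare$

\medskip

From now on we assume that $X=(\{0,1\}^{\mathbb N})^\Gamma$ and that $\alpha$ is the shift action. This loses no generality: choose a Borel injection $\iota$ of the original space into $\{0,1\}^{\mathbb N}$, and push $\mu$ forward by the equivariant injection $x\mapsto(\iota(\gamma^{-1}x))_{\gamma\in\Gamma}$. The clopen subsets of $X$ form a countable $\Gamma$-invariant algebra which generates the Borel sets. We also fix finite sets $S_1\subset S_2\subset\cdots$ with union $\Gamma$.

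\begin{definition}
A sequence of measurable maps $\theta_n:Y\rightarrow X$ is {\it approximating} if, for every clopen $A\subset X$ and every $\gamma\in\Gamma$,
\begin{equation}\label{app}
\nu(\theta_n^{-1}(A))\rightarrow\mu(A)\qquad\text{and}\qquad\nu\big(\gamma\theta_n^{-1}(A)\triangle\theta_n^{-1}(\gamma A)\big)\rightarrow 0.
\end{equation}
\end{definition}

\begin{lemma}\label{approx}
If $\alpha\prec\beta$, then an approximating sequence exists.
\end{lemma}

{\it Proof.} Enumerate the binary coordinates of $X$, and let $\mathcal P_n$ be the partition into $2^n$ cells given by the first $n$ of them. Apply \eqref{wc} to $\mathcal P_n$, $S_n$ and $\varepsilon=8^{-n}$, and let $\theta_n$ send each $B_P$ to a point of $P$. Any two clopen sets $A,A'$ are unions of cells of $\mathcal P_n$ once $n$ is large. Adding at most $4^n$ of the inequalities \eqref{wc} gives
$$\nu\big(\gamma\theta_n^{-1}(A)\cap\theta_n^{-1}(A')\big)\rightarrow\mu(\gamma A\cap A')\qquad(\gamma\in\Gamma).$$
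The choice $A'=X$ yields the first half of \eqref{app}. The choice $A'=\gamma A$ then shows that $\gamma\theta_n^{-1}(A)$, $\theta_n^{-1}(\gamma A)$ and their intersection all have measure tending to $\mu(A)$, which yields the second half.
\hfill$\blacksquare$

\medskip

The next lemma is the only step that uses strong ergodicity.

\begin{lemma}\label{joining}
Let $\beta$ be strongly ergodic and let $(\theta_n)$ be approximating. Suppose that, for every clopen $A\subset X$, the functions ${\bf 1}_A\circ\theta_n$ converge weakly in $L^2(Y,\nu)$ to a function $f_A$.

Then $\alpha$ has an ergodic self-joining $\rho$ with $\rho(A\times B)=\langle f_A,f_B\rangle$ for all clopen $A,B\subset X$.
\end{lemma}

{\it Proof.} For a clopen set $C\subset X\times X$, put
$$C_{m,n}=\{y\in Y\mid(\theta_m(y),\theta_n(y))\in C\}\qquad\text{and}\qquad\rho(C)=\lim_{m\rightarrow\infty}\lim_{n\rightarrow\infty}\nu(C_{m,n}).$$
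If $C=A\times B$, then $\nu(C_{m,n})=\langle{\bf 1}_A\circ\theta_m,{\bf 1}_B\circ\theta_n\rangle$, so the iterated limit exists and equals $\langle f_A,f_B\rangle$. Every clopen $C$ is a finite disjoint union of such rectangles, so $\rho$ is well defined and finitely additive. By compactness it is countably additive on the clopen algebra, and it extends to a Borel probability measure. Its marginals equal $\mu$, because $\langle f_A,f_X\rangle=\int f_A\,d\nu=\mu(A)$. Moreover, \eqref{app} gives
\begin{equation}\label{pairs}
\nu\big(\gamma C_{m,n}\triangle(\gamma C)_{m,n}\big)\rightarrow 0\qquad\text{as }m,n\rightarrow\infty,
\end{equation}
first for rectangles and then for their finite unions. Hence $\rho(\gamma C)=\rho(C)$, and $\rho$ is a self-joining.

Let $E\subset X\times X$ be an invariant Borel set. For $k\geq 1$, choose a clopen $C$ with $\rho(C\triangle E)<1/k$, so that $\rho(\gamma C\triangle C)<2/k$ for all $\gamma$. We have $(\gamma C)_{m,n}\triangle C_{m,n}=(\gamma C\triangle C)_{m,n}$. So by \eqref{pairs} and the definition of $\rho$, if we take first $m$ and then $n$ large enough, the set $D_k=C_{m,n}$ satisfies
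$$|\nu(D_k)-\rho(E)|<1/k\qquad\text{and}\qquad\nu(\gamma D_k\triangle D_k)<2/k\quad(\gamma\in S_k).$$
Strong ergodicity, applied to the sequence $(D_k)$, gives $\rho(E)\in\{0,1\}$.
\hfill$\blacksquare$

\medskip

{\it Proof of Theorem \ref{main}.} Take an approximating sequence $(\theta_n)$ from Lemma \ref{approx}. Since there are countably many clopen sets, we may pass to a subsequence along which every ${\bf 1}_A\circ\theta_n$, with $A$ clopen, has a weak limit $f_A$ in $L^2(Y,\nu)$. Let $\rho$ be the ergodic self-joining of Lemma \ref{joining}. For clopen $A$, the Cauchy--Schwarz inequality gives
$$\rho(A\times A)=\|f_A\|_2^2\geq\Big(\int_Yf_A\,d\nu\Big)^2=\mu(A)^2.$$
The inequality $\rho(A\times A)\geq\mu(A)^2$ extends to all Borel sets by approximation, because $|\rho(A\times A)-\rho(A'\times A')|\leq 2\mu(A\triangle A')$. By Lemma \ref{distal}, $\rho$ is concentrated on the diagonal. Thus $\|f_A\|_2^2=\mu(A)$ for every clopen $A$, and
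$$\|{\bf 1}_A\circ\theta_n-f_A\|_2^2=\nu(\theta_n^{-1}(A))-2\langle{\bf 1}_A\circ\theta_n,f_A\rangle+\|f_A\|_2^2\longrightarrow\mu(A)-\|f_A\|_2^2=0.$$

Along a further subsequence, all the functions ${\bf 1}_A\circ\theta_n$ converge almost everywhere. In particular every binary coordinate of $\theta_n$ does, so $\theta_n$ converges almost everywhere to a measurable map $\theta:Y\rightarrow X$. For clopen $A$ we then have $\nu(\theta_n^{-1}(A)\triangle\theta^{-1}(A))\rightarrow 0$, and \eqref{app} becomes
$$\nu(\theta^{-1}(A))=\mu(A)\qquad\text{and}\qquad\nu\big(\gamma\theta^{-1}(A)\triangle\theta^{-1}(\gamma A)\big)=0.$$
The clopen sets form a countable algebra which generates the Borel sets and separates points. Therefore $\theta$ is a factor map from $\beta$ to $\alpha$.
\hfill$\blacksquare$

\medskip

{\it Proof of Corollary \ref{cor}.} Let $T$ be a factor map from a strongly ergodic distal action $\alpha$ to itself, and let $U$ be the isometry $f\mapsto f\circ T$ of $L^2(X,\mu)$. The powers $T^n$ form an approximating sequence for $\beta=\alpha$. The preceding proof applies to any approximating sequence, so there are $n_1<n_2<\cdots$ such that $U^{n_k}{\bf 1}_A$ converges in norm for every clopen $A$. Then
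$$\|U^{n_{k+1}-n_k}{\bf 1}_A-{\bf 1}_A\|_2=\|U^{n_{k+1}}{\bf 1}_A-U^{n_k}{\bf 1}_A\|_2\rightarrow 0.$$
The range of $U$ is closed, so it contains every such ${\bf 1}_A$. Hence $U$ is onto and $T$ is an isomorphism.

If $\alpha$ and $\beta$ are weakly equivalent, strongly ergodic and distal, Theorem \ref{main} provides factor maps $\theta:Y\rightarrow X$ and $\theta':X\rightarrow Y$. By the first part, $\theta'\circ\theta$ is injective on a conull set. The same is then true of $\theta$, so $\theta$ is an isomorphism.
\hfill$\blacksquare$

\end{document}
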